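\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\g}{\mathfrak g}
\renewcommand{\b}{\mathfrak b}
\renewcommand{\u}{\mathfrak u}
\renewcommand{\l}{\mathfrak l}
\renewcommand{\o}{\mathfrak o}
\renewcommand{\v}{\mathfrak v}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\renewcommand{\P}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
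\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\title{Generic orbits of centralizers in Springer fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be a nilpotent element in the Lie algebra of a reductive group
$G$ in characteristic zero. We study the number of parameters on which
the generic $C_G(e)$-orbits in a component of the Springer fibre
$\cB_e$ depend. For $G=\GL_n$ and $e^3=0$ we prove that this number is
the cycle rank of a graph read off from the tableau of the component.
For $G$ classical and $e$ with two Jordan blocks, we find the dimension
of every orbit, and characterize the components with a dense orbit and
those with finitely many orbits. In all types the number of parameters
is the embedding dimension of the scheme-theoretic fibre at the generic
point of the component; this accounts for the highest root in the
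theorem of Goodwin, Hille and R\"ohrle on Dynkin curves. Finally, we
show that the problem for arbitrary $e$ contains the corresponding
problems for all Spaltenstein varieties and all products of flag
varieties of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed
field $k$ of characteristic zero, and let $e\in\g=\Lie G$ be nilpotent.
The Springer fibre $\cB_e$ consists of the Borel subgroups whose Lie
algebra contains $e$. All of its irreducible components have dimension
$\frac12(\dim C_G(e)-\rank G)$, see \cite{Sp2} and \cite{Ja}, and each
is stable under $C_G(e)^\circ$. For a component $\cC$ we write $c(\cC)$
for the least codimension of a $C_G(e)^\circ$-orbit in $\cC$, and call
it the \emph{generic modality} of $\cC$. It is the number of parameters
on which the generic orbits depend, and it vanishes exactly when there
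is a dense orbit.

S.~M.~Goodwin, L.~Hille and G.~R\"ohrle asked for the orbit structure
of $\cB_e$ in \cite[Problem 1.1]{GHR}. We consider the following
quantitative form of their question.

\begin{prob}\label{P:main}
For each component $\cC$ of $\cB_e$, compute $c(\cC)$, and decide
whether $\cC$ is a finite union of orbits.
\end{prob}

The answer is immediate when the orbit of $e$ is spherical, for then
$\cB_e$ has finitely many orbits; in $\GL_n$ this is the case $e^2=0$,
see \cite{Pa}. For subregular $e$ the components are projective lines,
and it is shown in \cite{GHR}, case by case, that a line has a dense
orbit exactly when the corresponding coefficient of a highest root is
$1$. Other work has concentrated on density. A.~Melnikov \cite{Me}
showed that it fails for some component for most nilpotent orbits of
type $A$. L.~Fresse and Melnikov gave criteria for it, in particular
for two Jordan blocks in type $A$, see \cite{Fr}, \cite{FM1} and
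\cite{FM2}. A given component can be tested for density by the linear
algebra algorithms of Goodwin \cite{Go} and E.~Lapid \cite{La}.

\smallskip

Our main result, Theorem \ref{T:cube}, gives the exact value of
$c(\cC)$ for all components in the first non-spherical case in $\GL_n$,
namely $e^3=0$. We attach a graph to each standard tableau with at most
three columns, and show that $c(\cC)$ is its cycle rank. The orbit
problem is wild here, since it contains the classification of triples
of complete flags, and $c(\cC)$ can be quadratic in $n$. As a
consequence we get a lower bound for $c(\cC)$ valid for every $e$, see
Corollary \ref{C:bound}.

Our second result, Theorem \ref{T:two}, answers both parts of Problem
\ref{P:main} for elements with two Jordan blocks in general linear,
symplectic and orthogonal Lie algebras. This includes the subregular
elements of types $A$, $C$ and $D$. Each point of $\cB_e$ determines a
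finite tree, and the dimension of its orbit is read off from that tree.

For arbitrary $G$ and $e$ we show, in Theorem \ref{T:scheme}, that
$c(\cC)$ measures how far the scheme-theoretic fibre is from being
reduced along $\cC$. Together with a theorem of M.~Artin this gives a
uniform proof of the highest root criterion of \cite{GHR} in
characteristic zero.

\smallskip

We do not solve Problem \ref{P:main} in general, nor its second part
for $e^3=0$. Theorem \ref{T:universal} shows what a general solution
must contain: a formula for $c(\cC)$ in $\GL_n$ would also give the
generic modality of every component of every Spaltenstein variety, and
of every product of partial flag varieties.

Our general references for nilpotent orbits and Springer fibres are
\cite{Ja} and \cite{Sp2}.

\section{Preliminaries and statements of results}

\subsection{Notation}
Let $B$ be a Borel subgroup of $G$ with unipotent radical $U$, and let
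$\b$ and $\u$ be their Lie algebras. Centralizers in Lie algebras are
denoted by superscripts, as in $\b^e$. To a component $\cC$ of $\cB_e$
there corresponds a component of $(G\cdot e)\cap\u$, its \emph{orbital
variety}, see \cite[II 1.9]{Sp2}. This correspondence preserves
codimensions of orbits, so $c(\cC)$ is also the least codimension of a
$B$-orbit in the orbital variety.

For $G=\GL_n$ we take $B$ to be the stabilizer of the flag
$V_i=\langle e_1,\dots,e_i\rangle$. Rows of Young diagrams represent
Jordan blocks. For a standard tableau $T$ of size $n$, let $\cV_T$ be
the set of $x\in\u$ such that, for every $i$, the Jordan type of $x$ on
$V_i$ is the shape filled by $1,\dots,i$. By \cite{Sp1}, $\cV_T$ is
irreducible and dense in an orbital variety, and every orbital variety
arises from exactly one $T$. We write $\cC_T$ for the corresponding
component.

\subsection{The scheme-theoretic fibre}
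Let $\cF_e$ be the scheme-theoretic fibre over $e$ of the Springer map
$G\times^B\u\to\g$. Its underlying variety is $\cB_e$.

\begin{thm}\label{T:scheme}
For every $z\in\cB_e$ we have
\[
\dim T_z\cF_e+\dim C_G(e)\cdot z=2\dim\cB_e .
\]
Hence $c(\cC)$ is the embedding dimension of the local ring of $\cF_e$
at the generic point of $\cC$. In particular, $\cC$ has a dense orbit
if and only if it has multiplicity one in $\cF_e$.
\end{thm}

This is parallel to W.~Crawley-Boevey's formula for self-extensions of
modules over a preprojective algebra \cite{CB}.

\begin{exmp}
Let $G$ be simple and $e$ subregular. Over a transverse slice at $e$
the Springer map is the minimal resolution of a rational double point
\cite{Sl}. By \cite[Thm.\ 4]{Ar}, $\cF_e$ is the fundamental cycle of
this resolution. Its multiplicities are the coefficients of the highest
root of the simply laced diagram of the singularity. So Theorem
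\ref{T:scheme} gives the criterion of \cite{GHR}.
\end{exmp}

\subsection{Elements of cube zero}\label{sub:cube}
Let $T$ be a standard tableau of size $n$ with at most three columns.
We construct a graph $\Gamma_T$ with vertices $1,\dots,n$, together
with finite sets $\Sigma_i\subset\mathbb Z^2$. We order $\mathbb Z^2$
componentwise, and call $(p,q)$ \emph{low} if $q\le n$. Put
$\Sigma_0=\varnothing$, and obtain $\Sigma_i$ from $\Sigma_{i-1}$ as
follows.
\begin{itemize}
\item[(i)] If $i$ is in column $1$, add the point $(i,i)$.
\item[(ii)] Otherwise, list as
\[
(p_0,q_0),\dots,(p_r,q_r),\qquad p_0<\dots<p_r,\quad q_0>\dots>q_r,
\]
the maximal elements among the low points of $\Sigma_{i-1}$ if $i$ is
in column $2$, and among all of its points if $i$ is in column $3$.
Join $i$ to each of $p_0,\dots,p_r$ by an edge. Replace the listed
points by $(p_0,q_1),\dots,(p_{r-1},q_r)$. If $i$ is in column $2$,
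also add the point $(i,n+q_0)$.
\end{itemize}
The replacement in (ii) is the passage from outer to inner corners
familiar from the shadow lines of G.~Viennot \cite{Vi}. The \emph{cycle
rank} $\beta(\Gamma)$ of a graph $\Gamma$ is the number of edges, minus
the number of vertices, plus the number of connected components.

\begin{exmp}
Let $T$ have columns $\{1,2,5\}$, $\{3,4\}$, $\{6,7\}$. The first five
steps give the edges $32$ and $41$, and
$\Sigma_5=\{(3,9),(4,8),(5,5)\}$. Step $6$ gives the edges $63$, $64$,
$65$, and $\Sigma_6=\{(3,8),(4,5)\}$. Step $7$ gives $73$ and $74$.
Thus $\beta(\Gamma_T)=1$.
\end{exmp}

\begin{thm}\label{T:cube}
Let $G=\GL_n$, and let $T$ be a standard tableau with at most three
columns. Then
\[
c(\cC_T)=\beta(\Gamma_T).
\]
In particular, $\cC_T$ has a dense orbit if and only if $\Gamma_T$ is a
forest.
\end{thm}

For instance, let $T$ have shape $(3^m)$ and be filled column by
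column. Then $\Gamma_T$ is connected with $m+\binom{m+1}{2}$ edges. We
get $c(\cC_T)=\binom{m-1}{2}$, the number of moduli of three flags in
$k^m$.

\begin{cor}\label{C:bound}
Let $T$ be any standard tableau, and let $T'$ be the standard tableau
obtained by renumbering, in order, the entries of three consecutive
columns of $T$. Then $c(\cC_T)\ge\beta(\Gamma_{T'})$.
\end{cor}

\subsection{Elements with two Jordan blocks}\label{sub:two}
Let $G$ be $\GL(V)$, $\Sp(V)$ or $\SO(V)$, where $\dim V=n$, and let
$e$ have exactly two Jordan blocks, of sizes $\lambda_1\ge\lambda_2$.
We refer to the last two groups as the \emph{self-dual case}; there $n$
is even. Points of $\cB_e$ are $e$-stable complete flags $(F_i)$, with
$F_i^\perp=F_{n-i}$ in the self-dual case. (For $\SO(V)$ such flags
form two copies of $\cB_e$, and we fix one of them.)

Put $\o=k[[t]]$ and $K=k((t))$. Write $V=L_n/L_0$, where
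$L_0\subset L_n$ are $\o$-lattices in $K^2$ and $e$ acts as $t$. A flag
in $\cB_e$ is then a chain of lattices
$L_0\subset L_1\subset\dots\subset L_n$, and so a walk in the
Bruhat--Tits tree $\bT$ of homothety classes of lattices. This point of
view is that of \cite{FKK}. The \emph{tree of the flag} is the subtree
$X$ covered by the walk, regarded as an abstract tree together with the
walk. It depends only on the flag: for $i<j$ we have $[L_i]=[L_j]$ if
and only if $j-i$ is even and $e^{(j-i)/2}F_j\subseteq F_i$. The
\emph{spine} $X_0\subseteq X$ is the path from $[L_0]$ to $[L_n]$; it
has length $\lambda_1-\lambda_2$.

Choose a longest path in $X$. Let $D$ be its length, and let $R$ be the
greatest distance from it of a vertex of $X$. The \emph{core} of $X$ is
what remains of this path when $R$ edges are removed from each end. By
Lemma \ref{L:tree} below, $R$ and the core do not depend on the choice.

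For $G=\GL(V)$, let $f(X)$ be the number of edges of $X$ outside the
spine, and put
\[
\delta(X)=D+R .
\]

In the self-dual case, $[L_i]\mapsto[L_{n-i}]$ is an involution
$\sigma$ of $X$. We call a $\sigma$-fixed vertex $[L_i]$
\emph{symplectic} if $i-n/2$ is odd and $G=\Sp(V)$, or if $i-n/2$ is
even and $G=\SO(V)$. The other fixed vertices are \emph{orthogonal}.
Let $f(X)$ be the number of $\sigma$-orbits of edges outside the spine,
not counting the fixed edges whose end nearer to the spine is
orthogonal. Let $\nu_0$ be the number of ends of the core that are not
symplectic vertices; if the core is a single vertex, it counts as both
ends. Put
\[
\delta(X)=\tfrac12(D+R+\nu),\qquad\text{where}\quad
\nu=\begin{cases}\nu_0&\text{if $R$ is even,}\\
3-\nu_0&\text{if $R$ is odd.}\end{cases}
\]

In all cases we define $\delta(X_0)$ by the same rule, and set
$m(X)=f(X)-\delta(X)+\delta(X_0)$.

\begin{thm}\label{T:two}
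Let $G$ and $e$ be as above.
\begin{itemize}
\item[(a)] The flags with a given tree $X$ form a locally closed subset
of $\cB_e$ of pure dimension $f(X)$. Every $C_G(e)^\circ$-orbit in this
subset has dimension $\delta(X)-\delta(X_0)$.
\item[(b)] If $X$ is the tree of a generic flag of the component $\cC$,
then $c(\cC)=m(X)$. There are finitely many orbits in $\cC$ if and only
if $m(X')=0$ for the tree $X'$ of every flag in $\cC$.
\end{itemize}
\end{thm}

For a tableau $T$ with two rows, build a tree $X_T$ by a walk starting
at a root. At time $i$, move along a new edge to a new vertex if $i$ is
in the first row, and move one edge towards the root otherwise. A
\emph{folding} of $X_T$ is a tree onto which $X_T$ maps, edges going to
edges, injectively on the spine.

\begin{cor}\label{C:two}
Let $G=\GL(V)$. Then $c(\cC_T)=\lambda_1-D-R$, where $D$ and $R$ refer
to $X_T$. There is a dense orbit in $\cC_T$ if and only if $X_T$ has at
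most three leaves. There are finitely many orbits if and only if every
folding of $X_T$ has at most three leaves.
\end{cor}

The density statement here is a reformulation of the two-row case of
the work of Fresse and Melnikov cited above.

\begin{exmp}
Let $e$ be subregular for $\Sp_{2r}$, where $r\ge3$. The spine has
length $2r-4$, and $\delta(X_0)=r-1$. A generic tree of a component is
obtained from the spine by attaching either two edges exchanged by
$\sigma$, or a path of two fixed edges at the midpoint. In each case
$f(X)=1$. We find $\delta(X)=r$ for the fixed path and for two edges
attached at the ends of the spine, and $\delta(X)=r-1$ otherwise. So
the lines with a dense orbit are the three end lines of the Dynkin
curve, in agreement with \cite{GHR}.
\end{exmp}

\section{Proofs of Theorems \ref{T:scheme}, \ref{T:cube} and
\ref{T:two}}

\subsection{Proof of Theorem \ref{T:scheme}}
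We may take $z=B$, so that $e\in\u$. The scheme $\cF_e$ is the zero
scheme of the section of $G\times^B(\g/\u)$ defined by $e$. Hence
\[
T_z\cF_e=\{y\in\g\mid [y,e]\in\u\}/\b .
\]
For a non-degenerate invariant form on $\g$ we have $\u=\b^\perp$, so
the numerator is $[e,\b]^\perp$. Therefore
\[
\dim T_z\cF_e=\dim\g-2\dim\b+\dim\b^e=\dim\b^e-\rank G .
\]
The orbit of $z$ has dimension $\dim\g^e-\dim\b^e$, and adding gives
the formula. For generic $z\in\cC$ it reads
$c(\cC)=\dim T_z\cF_e-\dim\cC$. The right-hand side is the generic rank
of the conormal sheaf of $\cC$ in $\cF_e$, which is the stated
embedding dimension. \qed

\subsection{Proof of Theorem \ref{T:cube}}
We build $x\in\cV_T$ one column at a time. Although the centralizer of
$x$ varies with many parameters, we shall see that the part of it
relevant to the next column is determined by a pair of flags. So we
begin with a lemma on pairs of flags.

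By a \emph{filtration} of a finite-dimensional space we mean an
increasing filtration indexed by integers, running from zero to the
whole space, with successive quotients of dimension at most one. The
\emph{degree} of a non-zero vector is the first index at which it
appears. A basis is \emph{adapted} if its members have distinct
degrees. An endomorphism \emph{lowers} the filtration if it maps each
term into the preceding one.

Let $W$ have two filtrations. There is a basis adapted to both, and the
set $\Sigma(W)\subset\mathbb Z^2$ of its bidegrees does not depend on
the basis. Let $\l(W)$ be the space of endomorphisms lowering both
filtrations. It is spanned by the matrix units sending a basis vector
to one of smaller bidegree.

Let $(p_0,q_0),\dots,(p_r,q_r)$ be the maximal elements of $\Sigma(W)$,
where $p_0<\dots<p_r$. Let $w_0,\dots,w_r$ be the corresponding basis
vectors, and let $N$ be the span of the others. We call $w\in W$
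\emph{general} if the coefficients of $w_0,\dots,w_r$ in $w$ are all
non-zero.

\begin{lem}\label{L:flags}
Let $w\in W\ne0$ be general, and give $W'=W/kw$ the two quotient
filtrations.
\begin{itemize}
\item[(i)] We have $\l(W)w=N$, which has codimension $r+1$ in $W$.
\item[(ii)] The set $\Sigma(W')$ is obtained from $\Sigma(W)$ by
replacing the maximal elements by $(p_0,q_1),\dots,(p_{r-1},q_r)$.
\item[(iii)] Each $y'\in\l(W')$ lifts to some $y\in\l(W)$ with $yw=0$.
Any lift of $y'$ that lowers one of the two filtrations is equal to
$y$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the description of $\l(W)$ by matrix units.

By rescaling the $w_j$ and adding to them basis vectors of smaller
bidegree, we may assume that $w=w_0+\dots+w_r$. For $1\le j\le r$, the
vectors $w_0+\dots+w_{j-1}$ and $-(w_j+\dots+w_r)$ have the same image
$w_j'$ in $W'$. The former has first degree $p_{j-1}$, and the latter
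has second degree $q_j$. Also $w$ has the top degrees $p_r$ and $q_0$.
So the $w_j'$ and the basis of $N$ form a basis of $W'$ adapted to both
filtrations. This proves (ii).

Each point $(p_{j-1},q_j)$ is maximal in $\Sigma(W')$. Indeed, these
points are pairwise incomparable, and a point with $p>p_{j-1}$ and
$q>q_j$ lies below none of the $(p_l,q_l)$, so it is not in
$\Sigma(W)$. Hence $y'$ takes its values in the image of $N$. As $N$
embeds in $W'$ with both degrees preserved, the composite
$y\colon W\to W'\to N$ is the required lift. Two lifts differ by a map
into $kw$. Since $w$ has top degree in both filtrations, a non-zero map
into $kw$ lowers neither of them.
\end{proof}

Now let $x\in\cV_T$, so that $x^3=0$. For $M=V_i$, with all kernels
taken in $M$, put
\[
A=\ker x^2/xM,\qquad Z=\ker x/x^2M .
\]
Inclusion induces $\iota\colon Z\to A$, and $x$ induces
$\xi\colon A\to Z$. From the definitions,
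\[
S:=\im\iota=\ker\xi,\qquad J:=\im\xi=\ker\iota .
\]
Let $A_p$ be the image in $A$ of $V_p\cap\ker x^2$, and let $Z_q$ be
the image in $Z$ of $V_q\cap\ker x$. These are filtrations. We give $A$
the second filtration
\[
A^q=\iota(Z_q),\qquad A^{n+q}=\xi^{-1}(Z_q)\qquad(0\le q\le n).
\]
Then $S$ is spanned by the basis vectors whose bidegree is low.

Let $\n$ be the algebra of endomorphisms of $M$ that commute with $x$
and lower the flag $(V_p)$. Let $\m$ be the space of pairs $(y_A,y_Z)$
of endomorphisms of $A$ and $Z$ that commute with $\iota$ and $\xi$,
and lower $(A_p)$ and $(Z_q)$ respectively. There are natural maps
\[
\n\longrightarrow\m\longrightarrow\l(A)\longrightarrow\l(S).
\]
The last map is onto, as one sees from the matrix units. The middle map
is onto as well. For an element of $\l(A)$ induces lowering
endomorphisms of $Z/J\cong S$ and of $J\cong A/S$, and $Z$ is
isomorphic to $J\oplus Z/J$ as a filtered space. The main point is that
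the first map is onto.

To pass from $M=V_{i-1}$ to $M'=V_i$ we choose $v=xe_i\in M$. If $i$ is
in column $j$, then $v$ ranges over a dense open subset of
$\ker x^{j-1}+xM$. Its class $\bar v$ modulo $xM$ lies in the space
\[
E=0,\quad E=S,\quad E=A\qquad\text{for } j=1,2,3\text{ respectively.}
\]
We call $x$ \emph{good} if $\bar v$ is general in $E$ at each step with
$j>1$. At each step this is a dense open condition on $v$, so the good
elements are dense in $\cV_T$.

\begin{lem}\label{L:main}
Let $x$ be good and let $M=V_i$. Then $\Sigma(A)=\Sigma_i$, and
$\n\to\m$ is onto.
\end{lem}

\begin{proof}
Assume the lemma for $M=V_{i-1}$, and use primes for the objects
attached to $M'=V_i$. Changing $e_i$ by an element of $M$, we may
assume that $v\in\ker x^{j-1}$. An element $y\in\n$ extends to an
element of $\n'$ with $ye_i=z\in M$ if and only if $xz=yv$. Fix
$(y_A',y_Z')\in\m'$.

\smallskip
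\emph{Column $1$.} Here $v=0$, $A'=A\oplus ke_i$ and $Z'=Z\oplus ke_i$,
and $e_i$ has bidegree $(i,i)$. The given pair restricts to an element
of $\m$, which lifts to some $y\in\n$. Extend $y$ by sending $e_i$ to a
representative in $\ker x$ of $y_Z'e_i\in Z$.

\smallskip
\emph{Column $2$.} Here $xv=0$ and $v\notin xM$, so
\[
A'=A/k\bar v\oplus ke_i,\qquad Z'=Z,\qquad S'=S/k\bar v,\qquad
J'=J\oplus kv .
\]
The low bidegrees of $A'$ are given by Lemma \ref{L:flags}(ii) applied
to $S$. The basis vectors of $A$ outside $S$ keep their bidegrees. The
least degree of an element of $v+J\subseteq Z$ is the second degree
$q_0$ of $\bar v$, and this is not the degree of an element of $J$. So,
after correction by an element of $A/k\bar v$, the vector $e_i$
completes an adapted basis, with bidegree $(i,n+q_0)$. Thus
$\Sigma(A')=\Sigma_i$.

Since $y_A'$ lowers the first filtration, its image lies in
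$A/k\bar v$. Hence $y_Z:=y_Z'$ maps $J'$ into $J$. It therefore induces
an endomorphism $y_S$ of $S\cong Z/J$ that kills $\bar v$, lowers the
second filtration, and lifts $y_A'|_{S'}\in\l(S')$. By Lemma
\ref{L:flags}(iii), $y_S$ lowers the first filtration too.

Extend $y_S$ to an endomorphism $y_A$ of $A$ by sending each basis
vector $w\notin S$, of first degree $p$ say, to a lift of $y_A'w$ in
$A_{p-1}$. Then $y_A\iota=\iota y_Z$ by construction. Also
$\xi y_A=y_Z\xi$, because $\xi$ factors through $A/k\bar v$. So
$(y_A,y_Z)$ lies in $\m$, and it lifts to some $y\in\n$.

Let $z\in M\cap\ker x^2$ represent $y_A'e_i$. Then $xz\equiv yv$ modulo
$x^2M$. After changing $z$ by an element of $xM$ we have $xz=yv$, and
$ye_i=z$ defines the required lift.

\smallskip
\emph{Column $3$.} Here $xv\notin x^2M$, so $\ker x$ and $\ker x^2$ do
not change, and
\[
A'=A/k\bar v,\qquad Z'=Z/k\xi(\bar v).
\]
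All three filtrations are the quotient filtrations; for the second one
on $A'$ this uses
$\xi^{-1}(Z_q+k\xi(\bar v))=\xi^{-1}(Z_q)+k\bar v$. So
$\Sigma(A')=\Sigma_i$ by Lemma \ref{L:flags}(ii).

By Lemma \ref{L:flags}(iii), $y_A'$ lifts to some $y_A\in\l(A)$ with
$y_A\bar v=0$. This induces a lowering endomorphism of $J$, which lifts
$y_Z'|_{J'}$. Choose an adapted basis of $Z$ containing a basis of $J$.
Extend this endomorphism to $y_Z$ by sending each remaining basis
vector $z$, of degree $q$ say, to a lift of $y_Z'z$ in $Z_{q-1}$. Then
$\xi y_A=y_Z\xi$ by construction. The maps $\iota y_Z$ and $y_A\iota$
take values in $S$ and agree modulo $\bar v$. As $\bar v\notin S$, they
are equal.

So $(y_A,y_Z)$ lifts to some $y\in\n$. Since $y_A\bar v=0$ we have
$yv\in xM$, and $y$ extends to an element of $\n'$. This element
induces the given pair, because $A'$ and $Z'$ are quotients of $A$ and
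$Z$.
\end{proof}

Lemma \ref{L:main} controls the action of $U$. The next lemma deals
with the torus.

\begin{lem}\label{L:torus}
Let $x$ be good. The diagonals of the elements of $\b^x$ are exactly
the functions on $\{1,\dots,n\}$ that are constant on the connected
components of $\Gamma_T$.
\end{lem}

\begin{proof}
Let $y\in\b^x$ have diagonal $(y_p)$, and consider a step $i$ with
$j>1$. We use the notation of Lemma \ref{L:flags} for $W=E$. The map
$y$ preserves both filtrations of $E$, so it acts diagonally on the
basis $w_0,\dots,w_r$ of $E/N$. Its eigenvalue on $w_l$ is $y_{p_l}$,
as $A_p/A_{p-1}$ is a subquotient of $V_p/V_{p-1}$. On the other hand,
$yv=xye_i$ gives $y\bar v=y_i\bar v$. Since $\bar v$ is general,
$y_i=y_{p_l}$ for all $l$.

For the converse we show, by induction on $i$, that $V_i$ is a direct
sum of $x$-stable subspaces $M_C$, where $C$ runs over the connected
components of the graph built in the first $i$ steps, and $M_C$ has a
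basis whose degrees in the flag $(V_p)$ are the elements of $C$. For
$i=n$ the projections onto the $M_C$ then give the required diagonals.

Assume this for $M=V_{i-1}$. If $j=1$, we may take $xe_i=0$ and add the
summand $ke_i$. Let $j>1$. The space $A$ and both of its filtrations
decompose along with $M$. So we can choose the adapted basis with $w_l$
in the summand belonging to the component of $p_l$. Write
$\bar v\equiv\sum\gamma_lw_l$ modulo $N$. By Lemmas \ref{L:flags}(i)
and \ref{L:main}, there is $y\in\n$ with
$(1+y)\sum\gamma_lw_l=\bar v$. Replace the summands by their images
under the automorphism $1+y$. After changing $e_i$ by an element of
$M$, the vector $xe_i$ now lies in the sum of those $M_C$ for which $C$
contains some $p_l$. Merging these summands with $ke_i$ completes the
induction.
\end{proof}

We can now count dimensions. Let $x$ be good, and consider step $i$,
with $M=V_{i-1}$. The vector $v$ depends on $\dim xM+\dim E$
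parameters. The restriction map $\n'\to\n$ has kernel isomorphic to
$M\cap\ker x$, and its image is the annihilator of $\bar v$. Hence, on
passing from $M$ to $M'$, the dimension of the orbit of $x$ under the
unitriangular group grows by
\[
\dim M-\dim(M\cap\ker x)+\dim\n\bar v=\dim xM+\dim\n\bar v .
\]
So its codimension grows by $\dim E/\n\bar v$. By Lemmas
\ref{L:flags}(i) and \ref{L:main}, this is the number of edges drawn at
step $i$. It follows that the codimension of $U\cdot x$ in $\cV_T$ is
the number of edges of $\Gamma_T$.

Finally, $\dim B\cdot x-\dim U\cdot x=n-\dim\b^x/\u^x$, and
$\dim\b^x/\u^x$ is the number of connected components of $\Gamma_T$ by
Lemma \ref{L:torus}. Thus $B\cdot x$ has codimension $\beta(\Gamma_T)$
in $\cV_T$. As the good elements are dense, Theorem \ref{T:cube}
follows. \qed

\begin{proof}[Proof of Corollary \ref{C:bound}]
Let $W_l$ be the span of the $e_i$ with $i$ in the first $l$ columns of
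$T$. Let $H\subseteq B$ be the stabilizer of all the $W_l$, and put
\[
\v=\{x\in\u\mid xW_l\subseteq W_{l-1}\text{ for all }l\}.
\]
Every element of $\cV_T$ is $B$-conjugate to an element of
$\v\cap\cV_T$. This intersection is the open subset of $\v$ on which
$\ker x^l=W_l$ for all $l$. So an element of $B$ that conjugates one of
its points to another lies in $H$. Hence $c(\cC_T)$ is the least
codimension of an $H$-orbit in $\v$.

Define $H'$ and $\v'$ likewise for $T'$. Passing to the appropriate
subquotient $W_{l+3}/W_l$ gives a linear surjection $\v\to\v'$ that
maps $H$-orbits into $H'$-orbits. Therefore
$c(\cC_T)\ge c(\cC_{T'})$, and we apply Theorem \ref{T:cube}.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
We first express dimensions of orbits in terms of orders. Let
$V=L/L_0$, where $L_0\subseteq L$ are lattices in $K^d$, and let $e$
act as $t$. For a chain of intermediate lattices $L_i$ put
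\[
\Lambda_0=\End L_0\cap\End L,\qquad
\Lambda=\Lambda_0\cap\bigcap_i\End L_i .
\]
As $L$ is free, the map $\Lambda_0\to\End_\o V=\mathfrak{gl}(V)^e$ is
onto, and $\Lambda$ is the preimage of the stabilizer of the flag
$F=(L_i/L_0)$. Hence
\begin{equation}\label{e:order}
\dim C_{\GL(V)}(e)\cdot F=\dim\Lambda_0/\Lambda .
\end{equation}

Now let $d=2$. For a finite subtree $X$ of $\bT$, let $\Lambda_X$ be
the intersection of the orders $\End L$ over the vertices $[L]$ of $X$.
Write $\Lambda_X=\o\oplus\s_X$, where $\s_X$ consists of the elements
of trace zero. The structure of such orders is known, cf.\ \cite{Tu};
we include a proof of what we need.

\begin{lem}\label{L:tree}
Let $I$ be the core of $X$. Then $\s_X=t^R\s_I$, and $\Lambda_X$ has
codimension $D+R$ in $\End L$ for every vertex $[L]$ of $X$. Moreover,
$R$ and $I$ are independent of the choice of a longest path.
\end{lem}

\begin{proof}
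Choose coordinates in which the longest path consists of the lattices
$N_j=\o\oplus t^j\o$ for $0\le j\le D$. Their common order consists of
the matrices
$y=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\o$
with $c\in t^D\o$. It has codimension $D$ in $\End N_0$.

Consider a vertex of $X$ at distance $r>0$ from the path, and let $N_j$
be the nearest vertex of the path. By maximality, $r\le\min(j,D-j)$.
The vertex is represented by $\o\cdot(1,ut^j)+t^rN_j$ for some unit
$u$. On $N_j/t^rN_j$ the matrix $y$ acts diagonally, with entries $a$
and $d$. So it preserves this lattice if and only if $a-d\in t^r\o$.
Thus $\Lambda_X$ is cut out by the one further condition
$a-d\in t^R\o$.

This gives $\s_X=t^R\s_I$, and the codimension in $\End N_0$. The
codimension is the same for all vertices of $X$, since the orders of
two adjacent vertices meet in codimension one in each. It follows that
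$R$ and $\s_I$ depend only on $X$. So does $I$, which is the set of
vertices preserved by $\s_I$.
\end{proof}

For $G=\GL(V)$, the dimension of the orbits in Theorem \ref{T:two}(a)
follows from \eqref{e:order} and Lemma \ref{L:tree}.

\smallskip

Consider the self-dual case. By the normal forms in \cite[\S1]{Ja}, the
form on $V$ is induced by the residue at $t=0$ of a form $h$ on $K^2$
for which $L_0$ is the dual lattice $L_n^\vee$. Here $h$ is hermitian
for $\Sp(V)$ and skew-hermitian for $\SO(V)$, with respect to
$t\mapsto-t$. The map $[L]\mapsto[L^\vee]$ is an involution of $\bT$
extending $\sigma$.

At a fixed vertex we have $L^\vee=t^{-j}L$, and $t^{-j}h$ induces a
non-degenerate form on $L/tL$. The neighbours of the vertex are the
lines in $L/tL$, and $\sigma$ acts on them by $\ell\mapsto\ell^\perp$.
For $L=L_i$ we have $j=n/2-i$. So the form is alternating at a
symplectic vertex, where all neighbours are fixed. It is symmetric at
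an orthogonal vertex, where exactly two neighbours are fixed.

Let $\theta(y)=-y^*$, where $y^*$ is the adjoint of $y$ with respect to
$h$. This is a $k$-linear involution with $\theta(ty)=-t\theta(y)$, and
$\theta(\End L)=\End L^\vee$. It preserves $\s_X$, so $\sigma$
preserves the core. Taking $\theta$-fixed points in the argument for
\eqref{e:order}, we see that the orbit of a flag with tree $X$ has the
same dimension as $Q^\theta$, where $Q=\s_{X_0}/\s_X$.

For a $\theta$-stable lattice $\s$ in $\mathfrak{sl}_2(K)$, let
$\nu(\s)$ be the multiplicity of the eigenvalue $-1$ of $\theta$ on
$\s/t\s$. Computing the trace of $\theta$ on $\s_{X_0}/t\s_X$ in two
ways gives
\[
\tr(\theta|Q)+3-2\nu(\s_X)=3-2\nu(\s_{X_0})-\tr(\theta|Q).
\]
Hence
\[
2\dim Q^\theta=\dim Q+\nu(\s_X)-\nu(\s_{X_0}).
\]
We have $\nu(t\s)=3-\nu(\s)$. So, by Lemma \ref{L:tree}, the formula
for the dimension of the orbit follows once we show that
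$\nu(\s_I)=\nu_0$ for a $\sigma$-stable path $I$.

If $I$ is a vertex, then $\s_I/t\s_I=\mathfrak{sl}_2$. The fixed
subalgebra is $\mathfrak{sp}_2$ or $\mathfrak{so}_2$ according to the
kind of the vertex, and $\nu(\s_I)$ is $0$ or $2$, as required.

Otherwise, reduction at an end of $I$ maps $\s_I/t\s_I$ onto the Borel
subalgebra of $\mathfrak{sl}_2$ that stabilizes the line pointing into
$I$. In this way $\s_I/t\s_I$ is identified with the space of pairs of
elements of these two Borel subalgebras whose eigenvalues on the two
lines have sum zero. It is an extension of a line by the sum of the two
nilradicals. Suppose that both ends are fixed. Then $\theta$ is trivial
on the quotient line, and it acts on a nilradical by $1$ at a
symplectic end and by $-1$ at an orthogonal end. Suppose that the ends
are exchanged. Then $\theta$ exchanges the nilradicals and acts by $-1$
on the quotient, so $\nu(\s_I)=2$. In both cases $\nu(\s_I)=\nu_0$.

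\smallskip

It remains to describe the flags with a given tree. Let $Y_X$ be the
closed set of flags that satisfy all the coincidences $[L_i]=[L_j]$
holding in $X$. Its points correspond to the maps $X\to\bT$ that take
edges to edges, are the identity on the spine, and commute with
$\sigma$ in the self-dual case. The flags with tree $X$ form the open
subset of injective maps.

Construct such a map edge by edge, or orbit by orbit, moving away from
the spine. Each step is the choice of a point of $\P^1$, except that a
fixed edge leaving an orthogonal vertex has just two possible images.
So $Y_X$ is the bijective image of a tower of $\P^1$-bundles and
\'etale double covers, of pure dimension $f(X)$. (For the components in
type $A$, compare \cite{Fu}.) This completes the proof of (a). It also
shows that the connected components of $Y_X$ are irreducible.

The first assertion of (b) follows from (a). If $X$ is the generic tree
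of $\cC$, then $\cC$ is a connected component of $Y_X$. If $X'$ occurs
in $\cC$, then all flags with tree $X'$ lie in $Y_X$, and those in
$\cC$ form an open and closed subset of them. By (a), this subset is a
finite union of orbits if and only if $m(X')=0$. As there are finitely
many trees, (b) follows. \qed

\begin{proof}[Proof of Corollary \ref{C:two}]
The distance from $[L_0]$ to $[L_i]$ is the difference of the sizes of
the Jordan blocks of $e$ on $F_i$. So the flags with tree $X_T$ have
tableau $T$. The tree $X_T$ has $\lambda_1$ edges, whence
$f(X_T)=\lambda_2=\dim\cB_e$ and $\cC_T=Y_{X_T}$. The trees occurring
in $\cC_T$ are therefore the foldings of $X_T$. Finally, $m(X)$ is the
number of edges of $X$ minus $D+R$. This vanishes if and only if $X$
has at most three leaves.
\end{proof}

\section{Spaltenstein varieties and products of flag varieties}

In this section $G$ is a general linear group. Let $e\in\End V$ be
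nilpotent of Jordan type $(\lambda_1,\dots,\lambda_d)$, and let
$a_1+\dots+a_m=\dim V$. The associated \emph{Spaltenstein variety}
consists of the flags $0=F_0\subset\dots\subset F_m=V$ with
$\dim F_i/F_{i-1}=a_i$ and $eF_i\subseteq F_{i-1}$. By \cite{Sp1} we
have $\dim\cB_e=\sum(j-1)\lambda_j$, and each component $\cD$ of the
Spaltenstein variety has dimension $\dim\cB_e-\sum\binom{a_i}{2}$. We
define $c(\cD)$ as before. Computing it is the analogue of Problem
\ref{P:main} for an arbitrary parabolic subgroup. The next theorem
shows that the Borel case already contains this problem.

\begin{thm}\label{T:universal}
Let $\cD$ be as above, put $s=3(m+1)$, and let $e'$ be nilpotent of
Jordan type $(\lambda_1+s,\dots,\lambda_d+s)$. Then $\cB_{e'}$ has a
component $\cC$ with
\[
c(\cC)=c(\cD)+\sum_{i=1}^m\binom{a_i}{2}+s\binom d2-(d^2-1).
\]
\end{thm}

\begin{proof}
Regard the points of $\cD$ as chains of lattices
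$L_0\subset\dots\subset L_m$ in $K^d$, with fixed ends and with
$tL_i\subseteq L_{i-1}$. Let $e'$ be multiplication by $t$ on
$t^{-s}L_m/L_0$. From a point of $\cD$ form the chain consisting of the
lattices
\[
t^{-3i}L_i\subset t^{-3i-1}L_i\subset t^{-3i-2}L_i\subset t^{-3i-3}L_i
\qquad(0\le i\le m).
\]
Its successive quotients are killed by $t$. There are $s$ of them of
the form $t^{-1}L/L$, of dimension $d$, and the others have dimensions
$a_1,\dots,a_m$.

Let $\cC\subseteq\cB_{e'}$ be the set of complete flags refining one of
these chains. It is a bundle over $\cD$ whose fibre is a product of
flag varieties. So it is closed and irreducible, of dimension
\[
\dim\cD+\sum_i\binom{a_i}{2}+s\binom d2=\dim\cB_{e'} .
\]
Hence $\cC$ is a component.

Take a generic point of $\cC$, and let $\Lambda'$ be the order
preserving all of its lattices. Put $\Lambda=\bigcap\End L_i$. An
element $y\in\Lambda'$ preserves three generic complete flags in each
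$L_i/tL_i$, so it acts there as a scalar. This scalar does not depend
on $i$, because it is determined by the trace of $y$ modulo $t$. Thus
$\Lambda'\subseteq k+t\Lambda$. The reverse inclusion holds because
$t\Lambda$ kills every successive quotient of the chain.

Therefore $\Lambda'$ has codimension $d^2-1$ in $\Lambda$. The order
$\Lambda_0$ in \eqref{e:order} is the same for $e$ and $e'$. So a
generic orbit in $\cC$ exceeds a generic orbit in $\cD$ in dimension by
$d^2-1$, and the formula follows.
\end{proof}

\begin{cor}
Let $P_1,\dots,P_r$ be parabolic subgroups of $\GL_d$. The least
codimension of a $\GL_d$-orbit in
$\GL_d/P_1\times\dots\times\GL_d/P_r$ differs by an explicit integer
from the generic modality of an explicit component of a Springer fibre.
\end{cor}

\begin{proof}
Let $e$ have Jordan type $(r^d)$. Consider the flags that refine
$(\ker e^i)$ and induce a flag of type $P_i$ in
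$\ker e^i/\ker e^{i-1}\cong k^d$. They form a closed subvariety $\cD$
of a Spaltenstein variety, isomorphic to the given product. By
dimension, $\cD$ is a component. The centralizer of $e$ acts on it
through the diagonal action of $\GL_d$. Now apply Theorem
\ref{T:universal}.
\end{proof}

Thus a general solution of Problem \ref{P:main} in type $A$ would
decide which products of flag varieties have a dense orbit. This
question was studied by V.~L.~Popov \cite{Po}, and in type $A$ it is
governed by V.~G.~Kac's canonical decomposition for star-shaped quivers
\cite{Ka}.

\end{document}
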